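\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}
\begin{titlepage}
\vspace*{3cm}
\begin{center}
{\LARGE \bf Generalized Entropy Composition\\
with Different q Indices:\\[2mm]
The Entropies That Obey an H-Theorem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{2cm}
\begin{abstract}
We determine all continuous bi-composable entropies of two Tsallis subsystems that obey the H-theorem when one subsystem controls the transition rates of the other. The indices are arbitrary positive numbers, no functional form is assumed, and the states may be correlated and far from equilibrium. The entropies are increasing functions of unique mixtures of two explicit one-parameter families. For any number of subsystems, a bi-composable entropy with an H-theorem exists exactly when no feedback loop joins different indices. The thermal balance relation is discussed for the whole two-subsystem class.
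\end{abstract}
\end{titlepage}

\section{Introduction}

A system described by Tsallis statistics \cite{ts} carries an index $q$, and nothing in the formalism requires two systems in contact to share it. An ordinary thermometer has $q=1$ whatever it measures. Which function should then be called the entropy of the whole? Does it increase in time?

Composability is a natural first guide. For a single index, Hotta and Joichi \cite{hj} and later Enciso and Tempesta \cite{et} showed that it selects the Tsallis form among regular entropies of trace form. For two indices, Sasaki and Hotta \cite{sh1,sh2} imposed a pair of composition laws, called bi-composability. Starting from an ansatz of nested sums, they arrived at a product of six power sums with free exponents. They found that the H-theorem fails for this class in general, and that suitable exponents restore it in two limiting situations: infinitesimally near equipartition, and for uncorrelated subsystems without interaction. Later studies of different indices, such as those of Nivanen et al.\ \cite{ni} and of Bir\'o and V\'an \cite{bv}, concern the zeroth law and the rule for combining the values of the sub-entropies.

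Related progress has come from information theory. By the work of Mu, Pomatto, Strack and Tamuz \cite{mu}, an additive entropy of one system that increases under mixing is an average of R\'enyi entropies. Rubboli, Haapasalo and Tomamichel \cite{rht} recently classified conditional entropies, using a theorem of Fritz \cite{fr}. These assign no entropy to the conditioning system, so they cannot serve as composite entropies. We follow their method, however, and their functions form one part of our answer.

Our strategy is to drop the ansatz and let the second law determine the form. We sort the interactions according to which subsystem influences which. If the influence runs one way, an exact H-theorem holds for every pair of indices, and we find all bi-composable entropies that obey it. This is the main result, Theorem~\ref{t2}. It rests on Theorem~\ref{t1}, which extends the decomposition of \cite{rht} from conditional to joint entropies. If the influence runs in a loop, the indices must agree (Theorem~\ref{t3}). We also construct a process that lowers both sub-entropies (Theorem~\ref{t4}) and examine the zeroth law. The two longer proofs are given in the appendices.

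\section{Composable Entropy}

As in \cite{sh1}, the state is the escort distribution $P_{ij}$, where $i=1,\dots,N$ labels the states of $A$ and $j=1,\dots,M$ those of $B$. We write $x_i$ for the $i$-th row and $p_i=|x_i|$ for the sum of its entries. Empty rows are omitted from sums and extrema. For $q_A,q_B>0$ put
\[
\alpha=1/q_A,\qquad \beta=1/q_B,\qquad \theta=q_B-1 .
\]
Let $R_\gamma(p)=(1-\gamma)^{-1}\ln\sum_ip_i^\gamma$ be the R\'enyi entropy, defined by limits at $\gamma=0,1,\infty$. The Tsallis sub-entropies are increasing functions of $R_\alpha$ and $R_\beta$:
\begin{equation}
1+(1-q_A)S_A(p)=e^{(1-q_A)R_\alpha(p)},\qquad
1+(1-q_B)S_B(r)=e^{(1-q_B)R_\beta(r)},\label{sub}
\end{equation}
with the Shannon entropy $R_1$ in the case of index one.

A \emph{composite entropy} is a real function $S$ on probability matrices of all sizes, continuous at each size. It is \emph{bi-composable} if
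\begin{align}
S(p\otimes r)&=\lambda\big(S_A(p),S_B(r)\big),\label{c1}\\
S(P\boxtimes P')&=\Lambda\big(S(P),S(P')\big).\label{c2}
\end{align}
Here $(p\otimes r)_{ij}=p_ir_j$ and $(P\boxtimes P')_{ii',jj'}=P_{ij}P'_{i'j'}$. We require $\lambda$ to be continuous, and both $\lambda$ and $\Lambda$ to be strictly increasing in each argument. We impose no symmetry between $A$ and $B$, because the interaction considered below has none.

Let $h_i=R_\beta(x_i/p_i)$ be the entropy of $B$ given the state $i$ of $A$. Our building blocks are
\begin{align}
C_\omega(P)&=\frac1\omega\ln\sum_ip_i\,e^{\omega h_i},\qquad C_0(P)=\sum_ip_ih_i,\label{C}\\
J_\kappa(P)&=\frac1{1-\alpha}\ln\sum_ip_i^\alpha\,e^{(1-\alpha)\kappa h_i}\qquad(\kappa\ge0).\label{J}
\end{align}
For $\alpha=1$ we take the limit $J_\kappa=R_1(p)+\kappa C_0$. Both families are continuous and additive under $\boxtimes$, and
\begin{equation}
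C_\omega(p\otimes r)=R_\beta(r),\qquad J_\kappa(p\otimes r)=R_\alpha(p)+\kappa R_\beta(r).\label{prod}
\end{equation}
The $C_\omega$ are known conditional entropies \cite{ht,rht}, and $C_\theta$ is that of Arimoto \cite{ar}. When $q_A=q_B$, the function $J_1$ is the usual R\'enyi entropy of $P_{ij}$.

Let us compare these with the six variables of \cite{sh1}, for $q_A,q_B\ne1$. Since $e^{\theta R_\beta(r)}=\|r\|_\beta$, three of the six are
\begin{equation}
\bar X_1=\sum_i\|x_i\|_\beta^\alpha=e^{(1-\alpha)J_{\kappa_*}},\quad
\bar X_2=\sum_ip_i^\alpha=e^{(1-\alpha)J_0},\quad
\bar X_3=\sum_i\|x_i\|_\beta=e^{\theta C_\theta},\label{X}
\end{equation}
where $\kappa_*=(q_B-1)/(q_A-1)$, and (\ref{J}) is read formally if $\kappa_*<0$. The other three arise by exchanging $A$ and $B$.

These six variables do not suffice once the ansatz is dropped. Fix eight normalized rows with distinct $h_i$ and vary $p$. For any seven distinct nonzero values of $\omega$, the sums $\sum_ip_ie^{\omega h_i}$ are coordinates on the seven-dimensional simplex. By invariance of domain, six continuous functions cannot separate its points. Hence at most six of the bi-composable entropies $J_0+C_\omega$ with $\omega\neq0$ are functions of the six variables.

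To find the general form we first set aside the law (\ref{c1}). Consider the mixing
\begin{equation}
(y,z)\longmapsto\big(\eta y+(1-\eta)z,\ (1-\eta)y+\eta z\big),\qquad0\le\eta\le1,\label{mix}
\end{equation}
where $y,z$ are either two entries of one row or two whole rows. We call a real function on probability matrices an \emph{additive monotone} if it is additive under $\boxtimes$, unchanged by appending empty rows or columns, and not decreased by either kind of mixing.

\begin{theorem}\label{t1}
Every additive monotone is an integral, with respect to a finite positive measure, of positive multiples of the following functions. Here $s,c\ge0$, $W=\int R_\gamma\,d\tau(\gamma)$ for a finite positive measure $\tau$ on $[0,\infty]$, and $w_i=W(x_i/p_i)$.
\begin{itemize}
\item[(a)] $\pm\ln\sum_ip_i^se^{\pm w_i}$, where $\pm(1-s)\ge0$ and the function $\pm|x|^se^{\pm W(x/|x|)}$, set to zero at $x=0$, is concave.
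\item[(b)] $cR_1(p)+\sum_ip_iw_i$, where $W$ is concave.
\item[(c)] $\min_i(w_i-s\ln p_i)$, where $W(x/|x|)-s\ln|x|$ is quasi-concave.
\item[(d)] $\max_iR_0(x_i/p_i)$.
\end{itemize}
The concavity conditions are required in every dimension. Conversely, all these functions are additive monotones.
\end{theorem}

The proof is in Appendix A. The members that vanish when $M=1$ are the building blocks of conditional entropies in \cite{rht}. The remaining ones also measure the entropy of $A$.

\section{H-Theorem}

Let $A$ evolve by itself, while the rates of $B$ depend on the current state of $A$:
\begin{equation}
\frac{dP_{ij}}{dt}=\sum_k\Gamma^A_{ik}(P_{kj}-P_{ij})+\sum_l\Gamma^B_{jl|i}(P_{il}-P_{ij}).\label{me}
\end{equation}
As in \cite{sh2}, the rates are nonnegative and symmetric: $\Gamma^A_{ik}=\Gamma^A_{ki}$ and $\Gamma^B_{jl|i}=\Gamma^B_{lj|i}$. This interaction can be arbitrarily strong, and in general it creates correlations. We say that $S$ obeys the \emph{one-way H-theorem} if it never decreases along (\ref{me}), for all sizes, rates and initial states. Define
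\[
K=\{0\}\cup\{\kappa>0:(q_A-1)\kappa\le q_B-1\}\quad(q_A\ne1),\qquad K=\{0\}\quad(q_A=1).
\]

\begin{theorem}\label{t2}
A composite entropy is bi-composable and obeys the one-way H-theorem if and only if
\begin{equation}
S=G(\sigma),\qquad
\sigma=\int_KJ_\kappa\,d\mu(\kappa)+\int_{(-\infty,\,q_B-1]}C_\omega\,d\nu(\omega).\label{main}
\end{equation}
Here $G$ is continuous and strictly increasing on $[0,\infty)$, and $\mu,\nu$ are positive measures for which
\[
a=\int d\mu,\qquad b=\int\kappa\,d\mu+\int d\nu
\]
are finite and positive. The pair $(\mu,\nu)$ is determined by $S$ up to a common positive factor.
\end{theorem}

Such entropies exist for all indices, for example $J_0+C_\theta$. The set $K$ is $[0,\kappa_*]$ if both indices exceed one, and $\{0\}\cup[\kappa_*,\infty)$ if both are below one. It is $[0,\infty)$ if $q_A<1\le q_B$, and $\{0\}$ otherwise. Thus the variables (\ref{X}), when admissible, sit at the ends of the allowed ranges.

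Both ranges come from one concavity statement. For $C_\omega$ its content is known \cite{rht}, but we give a short proof.

\begin{lemma}\label{l1}
Let $\psi_\omega=(e^{\omega R_\beta}-1)/\omega$ and $\psi_0=R_\beta$. Then $\psi_\omega$ is concave on every probability simplex if and only if $\omega\le\theta$.
\end{lemma}

\noindent\emph{Proof.} The function $\psi_\theta=(\|r\|_\beta-1)/\theta$ is concave by Minkowski's inequality and its reverse, and it is $R_1$ when $\theta=0$. For $\omega<\theta$, $\psi_\omega$ is an increasing concave function of $\psi_\theta$, so it is concave too.

Now let $\omega>\theta$. Let $r$ be the midpoint of a pure state and the uniform distribution on $n$ other states. Concavity would require $2\psi_\omega(r)\ge(n^\omega-1)/\omega$, read as $\ln n$ if $\omega=0$. This fails as $n\to\infty$ in each case:
\begin{itemize}
\item If $\theta>0$, then $R_\beta(r)=\ln n-\theta^{-1}\ln2+o(1)$. The ratio of the two sides tends to $2^{1-\omega/\theta}<1$.
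\item If $\theta\le0<\omega$, then $R_\beta(r)\le R_1(r)=\ln2+\frac12\ln n$. The left side is $O(n^{\omega/2})$.
\item If $\theta<\omega\le0$, then $R_\beta(r)\to-\theta^{-1}\ln2$. For $\omega=0$ only the right side diverges. For $\omega<0$ the limiting inequality is $2^{1-\omega/\theta}\le1$, which is false. \hfill$\square$
\end{itemize}

Put $g_\omega(x)=|x|e^{\omega R_\beta(x/|x|)}$. By homogeneity, $g_\omega/\omega$ is concave exactly when $\psi_\omega$ is. For $\omega\ne0$ and $\alpha\ne1$ we have
\begin{equation}
C_\omega=\frac1\omega\ln\sum_ig_\omega(x_i),\qquad
J_\kappa=\frac1{1-\alpha}\ln\sum_ig_{(q_A-1)\kappa}(x_i)^\alpha .\label{g}
\end{equation}
Let $\kappa>0$ and $g=g_{(q_A-1)\kappa}$. If $\alpha<1$, then $g^\alpha$ is concave exactly when $g$ is. Indeed, concavity of $g^\alpha$ makes $\{g\ge1\}$ convex, and homogeneity then makes $g$ concave; the other direction is immediate. In the same way, if $\alpha>1$, then $g^\alpha$ is convex exactly when $g$ is. Since $q_A-1$ has the sign of $1-\alpha$, Lemma~\ref{l1} gives the following.
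\begin{quote}
$(*)$ $C_\omega$ satisfies the concavity condition of Theorem~\ref{t1} exactly when $\omega\le\theta$. For $\alpha\ne1$, $J_\kappa$ satisfies it exactly when $\kappa\in K$.
\end{quote}

We can now prove that (\ref{main}) is sufficient. By $(*)$, and since $J_0=R_\alpha(p)$, the function $\sigma$ is an additive monotone. It is continuous by dominated convergence, because $0\le C_\omega\le\ln M$ and $0\le J_\kappa\le\ln N+\kappa\ln M$. By (\ref{prod}) it equals $aR_\alpha(p)+bR_\beta(r)$ on product states, so $S$ is bi-composable. Each single rate in (\ref{me}) generates mixings (\ref{mix}). By the Lie--Trotter formula the full evolution is a limit of products of mixings, so $S$ cannot decrease. Necessity and uniqueness are proved in Appendix B.

Can the interaction be made mutual? We answer this for any number of subsystems $v$ with indices $q_v>0$. Fix a directed graph on the subsystems. Let them jump one at a time, with symmetric rates, and let the rates of $v$ depend only on the states of those $v'$ with an arrow $v'\to v$. Composite entropies and bi-composability are defined as before, with one argument of $\lambda$ for each subsystem.

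\begin{theorem}\label{t3}
A bi-composable entropy that obeys the H-theorem for all these master equations exists if and only if $q_v$ is constant on every directed cycle.
\end{theorem}

We shall use the following observation twice. If $\alpha\ne\beta$, the differentials of $R_\alpha$ and $R_\beta$ are linearly independent at any interior point $m$ of the simplex with three distinct entries. Otherwise a nontrivial combination of $z^{\alpha-1}$ and $z^{\beta-1}$ would take one value at three points $z>0$, with $\ln z$ in place of $z^0$. But its derivative has at most one positive zero.

\medskip
\noindent\emph{Proof.} Suppose the condition holds. Order the strongly connected components $V_1,V_2,\dots$ so that arrows between them point forward. Each $V_\ell$ has a single index $q_\ell$. Write the marginal on $V_1,\dots,V_\ell$ as a matrix whose columns are the states of $V_\ell$. It obeys a closed equation of the form (\ref{me}). Its entropy $C_{q_\ell-1}$, formed with $\beta=1/q_\ell$, therefore does not decrease. The sum of these entropies over $\ell$ is continuous and additive, and it equals $\sum_vR_{1/q_v}$ on product states.

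Conversely, let $S$ be such an entropy and give each subsystem a state $n_v\in\mathbb Z_3$. For an arrow $v'\to v$, Step~1 of Appendix B applies with an ancilla attached to $v$. It shows that $S$ is unchanged when two states of $v$ are exchanged conditionally on a state of $v'$. So $S$ is invariant under $n_v\mapsto n_v\pm n_{v'}$.

Take a cycle $v_0\to v_1\to\dots\to v_k\to v_0$. Let $v_0$ have distribution $p$ and let all other subsystems be in state $0$. By additions along the cycle, copy $n_{v_0}$ to $v_1,\dots,v_k$. By subtractions, erase it from $v_0,v_k,\dots,v_2$ in this order. The distribution $p$ has now moved from $v_0$ to $v_1$ with no change in $S$. By (\ref{c1}), $R_{1/q_{v_0}}$ and $R_{1/q_{v_1}}$ have the same level sets on three-state distributions. The observation above gives $q_{v_0}=q_{v_1}$. \hfill$\square$

\medskip
In particular, two subsystems with different indices cannot control each other's rates freely. If they may also jump simultaneously, the obstruction can be stated without any composite entropy.

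\begin{theorem}\label{t4}
Let $q_A\ne q_B$ and $N,M\ge3$. There is a product state which two successive master equations with symmetric rates carry to a product state with strictly smaller $S_A$ and strictly smaller $S_B$. For $N=M$ the process can be confined to any neighbourhood of equipartition.
\end{theorem}

\noindent\emph{Proof.} Leaving surplus states empty and uncoupled, we may assume $N=M$. Take a distribution $m$ with distinct positive entries, as close to uniform as we wish. Choose a direction $d$ with $\sum_id_i=0$ along which $R_\alpha$ has derivative $1$ and $R_\beta$ has derivative $-1$ at $m$. Start from
\[
(m+\epsilon d)\otimes(m-\epsilon d)=m\otimes m+\epsilon(d\otimes m-m\otimes d)-\epsilon^2d\otimes d .
\]
Both R\'enyi sub-entropies exceed their values at $m$ by $\epsilon+O(\epsilon^2)$. Jumps $(i,j)\leftrightarrow(j,i)$ at unit rate multiply the antisymmetric part by $e^{-2t}$. At $e^{-2t}=\epsilon$ the state is $m\otimes m+Y$ with $Y=O(\epsilon^2)$.

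It remains to remove the correlations. Join two states by an edge when they differ in one index. Let $\Phi(\Gamma,P)$ be the state reached from $P$ in unit time with rates $\Gamma$ on these edges. The entries of $m\otimes m$ differ across every edge. So at $(0,m\otimes m)$ the derivatives of $\Phi$ with respect to the rates on a spanning tree form a basis of the arrays with zero sum. By the implicit function theorem, the equation
\[
\Phi(\rho\mathbf1+\Gamma',\,m\otimes m+Y)=\Phi(\rho\mathbf1,\,m\otimes m)
\]
has, for small $\rho$ and $Y$, a smooth solution $\Gamma'(\rho,Y)$ supported on the tree, with $\Gamma'(\rho,0)=0$. Thus $\|\Gamma'\|_\infty\le c\|Y\|$ for a constant $c$, and the choice $\rho=c\|Y\|$ makes all rates nonnegative. The right side is a product $m'\otimes m'$ with $m'=m+O(\epsilon^2)$. Both R\'enyi sub-entropies have fallen by $\epsilon+O(\epsilon^2)$. \hfill$\square$

\medskip
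Hence no function satisfying (\ref{c1}) obeys the H-theorem for all symmetric rates, whatever its form or regularity. The counterexample of \cite{sh2} covered differentiable functions of the six variables. For $N=M\ge3$ we also see that the near-equilibrium H-theorem of \cite{sh1} cannot be extended to a neighbourhood independent of the rates. The bound on the size is sharp. If $N=2$, then $R_\beta(p)$ is an increasing function of $R_\alpha(p)$, so the joint R\'enyi entropy of order $\beta$ satisfies both (\ref{c1}) and the full H-theorem.

\section{Thermal Balance Relation}

Theorem~\ref{t2} leaves the ratio $b/a$ free. It is fixed by the near-equilibrium requirement of \cite{sh1}, namely that the second-order term of the entropy at equipartition should not decrease under any symmetric master equation. For $N,M\ge2$ write
\[
NMP_{ij}=1+\epsilon_{ij},\qquad\epsilon_{ij}=\xi_i+\zeta_{ij},\qquad\sum_i\xi_i=0,\qquad\sum_j\zeta_{ij}=0 .
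\]
To second order, $R_\alpha(p)=\ln N-\frac\alpha2\langle\xi^2\rangle$ and $h_i=\ln M-\frac\beta{2M}\sum_j\zeta_{ij}^2$, where brackets denote the uniform average. Both $C_\omega$ and $(J_\kappa-J_0)/\kappa$ are exponential means of the $h_i$. They lie between the smallest and largest $h_i$, and to second order they equal $\langle h\rangle$. Dominated convergence gives
\[
\sigma=a\ln N+b\ln M-\tfrac12Q+o(\epsilon^2),\qquad
Q=b\beta\langle\epsilon^2\rangle+(a\alpha-b\beta)\langle\xi^2\rangle .
\]
If $a\alpha=b\beta$, no symmetric master equation increases $Q$. Otherwise a single unit rate between $(1,1)$ and $(2,1)$ gives
\[
\frac{dQ}{dt}=-\frac2{NM}(\epsilon_{11}-\epsilon_{21})\Big[b\beta(\epsilon_{11}-\epsilon_{21})+(a\alpha-b\beta)(\xi_1-\xi_2)\Big],
\]
which takes both signs. The requirement is therefore equivalent to
\begin{equation}
b/a=q_B/q_A .\label{ratio}
\end{equation}

Now adopt Abe's prescription \cite{abe}, as in \cite{sh1}: make the entropy stationary among product states under $\delta E_A+\delta E_B=0$, where $E_A,E_B$ are the energies. The restriction to product states is an assumption of that prescription. From $\sigma=aR_\alpha+bR_\beta$, (\ref{sub}) and (\ref{ratio}) we obtain
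\begin{equation}
\frac{q_A}{1+(1-q_A)S_A}\frac{\delta S_A}{\delta E_A}
=\frac{q_B}{1+(1-q_B)S_B}\frac{\delta S_B}{\delta E_B}.\label{bal}
\end{equation}
This is the relation of Sasaki and Hotta. It now follows for every entropy in Theorem~\ref{t2} that meets the near-equilibrium requirement, whatever $G$, $\mu$ and $\nu$ may be. The temperature it defines does not depend on which subsystem controls the other.

\section{Final Remarks}

For one-way interactions, bi-composability and the second law determine the composite entropy up to an increasing function and two measures with explicit supports. Feedback between different indices leaves no such entropy.

A simple model meets all the requirements at once. For $q_A\ne1$, the value $\kappa=q_B/q_A$ demanded by (\ref{ratio}) lies in $K$ exactly when $q_A\le q_B$. In that case we may take
\begin{equation}
S_{A+B}=-\frac1{1-q_A}\left[1-\left(\sum_ip_i^{1/q_A}\exp\Big[\frac{(q_A-1)q_B}{q_A^2}\,h_i\Big]\right)^{-q_A}\right].
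\end{equation}
It obeys the one-way H-theorem exactly and the general H-theorem to second order at equipartition. It satisfies (\ref{c2}) with $\Lambda(S,S')=S+S'+(1-q_A)SS'$, has a regular limit as $q_A\to1$, and reduces to the Tsallis entropy when $q_A=q_B$. For $q_A>q_B$ one may use $q_AJ_0+q_BC_\theta$.

Some questions remain. We have not classified entropies that violate (\ref{c2}), or those required to increase only under non-interacting dynamics. We have also treated only symmetric rates. It would be interesting to replace equipartition by a Gibbs state, and to see whether a particular model then selects $\mu$ and $\nu$.

\appendix
\section{Proof of Theorem \ref{t1}}

The converse part is direct. Additivity follows from that of $R_\gamma$. Mixing within a row does not decrease $W$. Mixing two rows does not decrease the sum of a concave function of the rows, or the minimum of a quasi-concave one, and it cannot shrink the largest support. For the main part we use two cited results.

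\medskip
\noindent\textbf{Fact 1} (\cite{mu}; in this form \cite[Sec.~II]{rht}). A function $W$ of probability vectors that is additive, unchanged by appending zeros and not decreased by doubly stochastic maps equals $\int R_\gamma\,d\tau(\gamma)$ for a finite positive measure $\tau$ on $[0,\infty]$.

\medskip
We need to know that $\tau$ is unique. Its total mass is $W(\frac12,\frac12)/\ln2$. Consider vectors with one entry $z$ and $n$ further equal entries, and let $n\to\infty$. By dominated convergence,
\begin{equation}
\frac W{\ln n}\to
\begin{cases}
\displaystyle\int_{[0,1)}\frac{(y-\gamma)_+}{y(1-\gamma)}\,d\tau,& z=1-n^{1-1/y},\ 0<y<1,\\[4mm]
\displaystyle\int d\tau-\int_{(1,\infty]}\frac{(\gamma-y)_+}{y(\gamma-1)}\,d\tau,& z=n^{1/y-1},\ y>1.
\end{cases}\label{test}
\end{equation}
The last integrand is $1/y$ at $\gamma=\infty$. Multiplying by $y$ and differentiating twice in the distributional sense recovers $\tau$ on $[0,1)$ and $(1,\infty)$. The limit $y\to\infty$ gives $\tau\{\infty\}$, and the total mass gives $\tau\{1\}$.

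\medskip
\noindent\textbf{Fact 2} (\cite[Theorem 8.6 and Proposition 8.5]{fr}; see also \cite{ha}). Let a commutative preordered semiring have an element $u\ge1$ such that, for nonzero $X\le Y$, one has $Y\le Xu^k$ for some $k$. Let $|\cdot|$ be a homomorphism onto $[0,\infty)$ vanishing only at $0$. Suppose that $|X|=|Y|$ exactly when $X$ and $Y$ are joined by a chain of comparisons. Let $T$ consist of the restrictions to $\{|X|=1\}$ of the following functions.
\begin{itemize}
\item[(i)] $D=\ln\phi/\ln\phi(u)$. Here $\phi\ge0$ is multiplicative, vanishes only at $0$, is non-decreasing or non-increasing, and has $\phi(u)\ne1$. Moreover $\phi(X+Y)$ is either always $\phi(X)+\phi(Y)$ or always $\max\{\phi(X),\phi(Y)\}$.
\item[(ii)] Non-decreasing real functions $D$ with $D(X+Y)=D(X)+D(Y)$, $D(XY)=|X|D(Y)+|Y|D(X)$ and $D(u)=1$.
\end{itemize}
Then $T$ is compact under pointwise convergence. If $|X|=|Y|=1$ and $D(X)\le D(Y)$ for all $D\in T$, then for each $\epsilon>0$ one has $X^n\le u^{\lfloor\epsilon n\rfloor}Y^n$ for all large $n$.

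\medskip
\noindent\emph{The semiring.} Take nonnegative matrices, up to permutations of rows, separate permutations within each row, and empty rows and columns. Addition is stacking of rows, multiplication is $\boxtimes$, and $|X|$ is the sum of entries. Write $X\le Y$ if finitely many mixings lead from $X$ to $Y$. This order respects both operations, because a mixing of $X$ induces finitely many mixings of $X+Z$ and of $XZ$.

Let $u$ be the uniform $2\times2$ distribution. Every probability matrix satisfies
\begin{equation}
1\le P\le u^k\quad\text{for some }k.\label{bd}
\end{equation}
For the first inequality, split a pure state into the column $p$ and then split each row. For the second, pad $P$ to size $2^k\times2^k$ and average in pairs, first within rows and then between rows. Rescaling (\ref{bd}) verifies the hypotheses of Fact 2.

\medskip
\noindent\emph{The integral.} This step follows \cite{mu,ha}. An additive monotone $\sigma$ is well defined on our equivalence classes, because $\eta=0$ in (\ref{mix}) is an exchange. If $D(P)\le D(P')$ for all $D\in T$, Fact 2 gives $\sigma(P)\le\sigma(P')+\epsilon\sigma(u)$ for every $\epsilon>0$. Hence $\sigma(P)\le\sigma(P')$.

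It follows that $\sum_kc_kD(P_k)\ge0$ on $T$ implies $\sum_kc_k\sigma(P_k)\ge0$. For rational $c_k$ this is additivity. Real $c_k$ can be approached by rationals from above, since $D(P_k)\ge0$. So $\sigma$ defines a positive functional on the span of the functions $D\mapsto D(P)$, which contains the constant $D(u)=1$. By the Hahn--Banach and Riesz theorems,
\begin{equation}
\sigma(P)=\int_TD(P)\,d\pi(D)\label{bar}
\end{equation}
for a finite Radon measure $\pi$.

\medskip
\noindent\emph{The members of $T$.} Let $D_A$ and $D_B$ be the restrictions of $D$ to single columns and single rows. Pair mixings generate majorization, so Fact 1 applies to both. A matrix is the sum of its rows, and the row $x_i$ is the product of the $1\times1$ matrix $(p_i)$ with $x_i/p_i$.

In case (i) put $L=\ln\phi(u)$ and $W=|L|D_B$. The function $z\mapsto\phi((z))$ is multiplicative. It is bounded on $(0,1)$, since it is at most $e^{LD_A(z,1-z)}$. Hence it equals $z^s$ with $s\ge0$, and $\phi(x_i)=p_i^se^{\pm w_i}$, with the sign of $L$.

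If $\phi$ preserves sums, $D$ has the form (a). Splitting a row into halves gives $\pm(1-s)\ge0$. Averaging two rows gives midpoint concavity, which implies concavity because the function is bounded on segments.

If $\phi$ turns sums into maxima and $L<0$, then $D$ has the form (c), and monotonicity under row mixing is quasi-concavity. If instead $L>0$, splitting a row forces $s=0$, so $D$ is a multiple of $\max_iw_i$. Average the rows $(1-\epsilon,0)$ and $(\epsilon/2,\epsilon/2)$ and let $\epsilon\to0$. Monotonicity gives $\tau\{0\}\ge\int d\tau$, which is the form (d).

In case (ii) the product rule gives $D(P)=D_A(p)+\sum_ip_iD_B(x_i/p_i)$. Averaging two rows of equal mass shows that $D_B$ is midpoint concave, hence concave. Let $c$ be the total mass of the measure representing $D_A$. On the vectors used in (\ref{test}), the product rule gives
\[
D_A=D_A(z,1-z)+(1-z)c\ln n .
\]
The first term is bounded, so the limits (\ref{test}) are those of $cR_1$. Thus $D_A=cR_1$, and $D$ has the form (b). \hfill$\square$

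\section{Necessity and Uniqueness in Theorem \ref{t2}}

Let $S$ be bi-composable and obey the one-way H-theorem.

\medskip
\noindent\emph{Step 1: no mixing decreases $S$.} A single rate in (\ref{me}) produces (\ref{mix}) with any $\eta\in[\frac12,1]$, the value $\frac12$ as a limit. It remains to obtain the exchange $\eta=0$. We use the protocol of Czartowski, de Oliveira Junior and Korzekwa \cite{cz}.

Let $U$ be uniform of size $1\times n$ if two entries are to be exchanged, and $n\times1$ if two rows are. In $P\boxtimes U$ the objects $y,z$ become two groups of $n$ cells. For $k=1,\dots,n$ in turn, average the $k$-th cell of the first group with each cell of the second, in order. Then let each group relax to its mean. All steps are limits of evolutions (\ref{me}). The result is $P_n\boxtimes U$, where $P_n$ is $P$ mixed with some weight $\eta_n$.

To bound $\eta_n$, follow a particle that tosses a fair coin at each averaging of its cell, going to the first group on heads. Starting in the $k$-th cell of the first group, it ends in that group exactly when $n$ heads occur before $n-k+1$ tails. This requires at least $n$ heads in $2n-k$ tosses, which has probability at most $2n/k^2$ by Chebyshev's inequality. Hence
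\[
\eta_n\le\frac1n\sum_{k=1}^n\min\{1,2n/k^2\}\longrightarrow0 .
\]
The H-theorem and (\ref{c2}) give $\Lambda(S(P),S(U))\le\Lambda(S(P_n),S(U))$, so $S(P)\le S(P_n)$. By continuity an exchange does not decrease $S$. Being its own inverse, it leaves $S$ unchanged.

\medskip
\noindent\emph{Step 2: $S$ is a function of an additive monotone.} Write $S(p\otimes r)=f(R_\alpha(p),R_\beta(r))$. The function $f$ is continuous and strictly increasing on $[0,\infty)^2$, and (\ref{c2}) gives
\[
f(y+y',z+z')=\Lambda\big(f(y,z),f(y',z')\big).
\]
Put $G(y)=f(y,0)$, so that $\Lambda(G(y),G(y'))=G(y+y')$. For small $z$, continuity gives $f(0,z)=G(c(z))$ for some $c(z)$. Repeated composition extends this to all $z$. The function $c$ is additive and strictly increasing, so $c(z)=bz$ with $b>0$, and $f(y,z)=G(y+bz)$.

By Step 1 and relaxation to equipartition, $S(P)$ lies between the entropies of the pure and uniform states of the same size. Both are product states, so $\sigma=G^{-1}(S)$ is defined. It is continuous, additive and not decreased by mixing, and
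\[
\sigma(p\otimes r)=R_\alpha(p)+bR_\beta(r).
\]
If $P'$ is a padding of $P$, multiply each by a pure state of the size of the other. The products differ by permutations, so $\sigma(P')=\sigma(P)$. Thus $\sigma$ is an additive monotone, and (\ref{bar}) holds.

\medskip
\noindent\emph{Step 3: only the two families occur.} The integrals of $D_B$ over a Borel subset of $T$ and over its complement both satisfy Fact 1, and they sum to $bR_\beta$. By uniqueness of $\tau$, each is a multiple of $R_\beta$. Hence, for each $r$, the continuous function
\[
D\longmapsto D_B(r)\ln2-D_B(\tfrac12,\tfrac12)R_\beta(r)
\]
has zero integral over every Borel set. It therefore vanishes on the support of $\pi$. On that support $D_B$ is a multiple of $R_\beta$, and likewise $D_A$ is a multiple of $R_\alpha$. We go through the four types.
\begin{itemize}
\item[(a)] $D_A$ is proportional to $(1-s)R_s$, so $s=1$ or $s=\alpha$. If $s=1$, $D$ is a multiple of some $C_\omega$. If $s=\alpha\ne1$, it is a multiple of some $J_\kappa$. By $(*)$, $\omega\le\theta$ and $\kappa\in K$.
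\item[(b)] $D$ is a nonnegative combination of $R_1(p)$ and $C_0$. The first can occur only if $\alpha=1$, when it is $J_0$. The second can occur only if $\theta\ge0$.
\item[(c)] $D_A$ is proportional to $sR_\infty$, so $s=0$. Then $D$ is a multiple of $C_{-\infty}=\min_ih_i$.
\item[(d)] This is excluded because $\beta>0$.
\end{itemize}
These families, normalized by $D(u)=1$, are continuous and injective images of $\sigma$-compact parameter sets. So $\pi$ induces Borel measures on the parameters, and we obtain (\ref{main}) up to a possible term $cC_{-\infty}$. On the matrix with rows $\frac12(1-\epsilon,1-\epsilon)$ and $(\epsilon,0)$, $C_{-\infty}$ is $0$ for $\epsilon>0$ and $\ln2$ for $\epsilon=0$. The other terms and $\sigma$ are continuous, so $c=0$.

\medskip
\noindent\emph{Step 4: uniqueness.} Two additive functions $\sigma$ representing the same $S$ are related by an increasing additive map, hence by a positive factor. Fix $\sigma$. Product states give $a$ and $b$, which determines $\mu$ if $\alpha=1$.

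For $\alpha\ne1$, take $\lceil e^{ny}\rceil$ equal rows of total mass $\frac12$ with $h=0$, and one row of mass $\frac12$ with $h=n$. The values $C_\omega$ do not depend on $y\ge0$. As $n\to\infty$, $J_\kappa/n$ tends to $\max\{y,\kappa\}$ if $\alpha<1$ and to $\min\{y,\kappa\}$ if $\alpha>1$. Subtract the value of $\sigma$ at $y=0$ and use dominated convergence. In either case we recover $\int(y-\kappa)_+\,d\mu$ for all $y$, and hence $\mu$.

Now $\int C_\omega\,d\nu$ and the total mass of $\nu$ are known. Take two rows of masses $1-e^{-ny}$ and $e^{-ny}$, with $y>0$. For $(h_1,h_2)=(0,n)$ and $(n,0)$ respectively, $n^{-1}\int C_\omega\,d\nu$ tends to
\[
\int_{\omega>0}\frac{(\omega-y)_+}\omega\,d\nu
\qquad\text{and}\qquad
\int d\nu-\int_{\omega<0}\frac{(|\omega|-y)_+}{|\omega|}\,d\nu .
\]
These determine $\nu$ away from $0$, and the total mass determines $\nu\{0\}$. \hfill$\square$

\end{document}
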